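\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bA}{\mathbf A}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\climit}{c\vert_{\eps=0}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Modulating traveling fronts in a dispersive Swift--Hohenberg equation with a conservation law: strong coupling and resonant speeds}
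\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct modulating traveling fronts for a dispersive Swift--Hohenberg equation coupled to a conservation law, close to the onset of instability. The coupling need not be small, and the pattern may have any wave number in the unstable band. For speeds close to the group velocity, existence was previously conditional on a numerically observed heteroclinic orbit. We remove this condition by proving that the traveling wave equation of the cubic complex Ginzburg--Landau equation has a front whenever its origin is a sink. This gives an explicit threshold for the speed. We also treat speeds close to the phase velocity, where the spectral gap closes and existence was open. There we obtain fronts if the two velocities coincide, or if their distance exceeds an explicit multiple of the small parameter. Instead of a center manifold, the proof uses a reduction by Fourier multipliers that retains all nearly neutral modes.
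\end{abstract}

\section{Introduction}

An unstable homogeneous state is often replaced by a periodic pattern through the passage of a front, see \cite{vS03,AHS25}. In problems such as film flow down an incline, this process interacts with a conserved quantity and has no reflection symmetry. As a model for this situation, Hilder \cite{Hil22} proposed the system
\begin{equation}\label{eq:sys}
\begin{aligned}
\partial_t u&=-(1+\partial_x^2)^2u+\eps^2\alpha_0u+c_u\partial_x^3u+uv+u\partial_xu-u^3,\\
\partial_t v&=\partial_x^2v+c_v\partial_xv+\gamma_1\partial_x^2(u^2)+\gamma_2\partial_x(u^2),
\end{aligned}
\end{equation}
where $x\in\R$, $\alpha_0>0$, $c_u\ne0$ and $0<\eps\ll1$. A \emph{modulating traveling front} with speed $c$ and wave number $k$ is a solution $(u,v)=(\mathcal U,\mathcal V)(\xi,p)$, with $\xi=x-ct$ and $p=k(x-c_pt)$, that is $2\pi$-periodic in $p$ and satisfies
\begin{equation}\label{eq:bc}
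\lim_{\xi\to-\infty}(\mathcal U,\mathcal V)=(u_\tw,v_\tw)(p),\qquad \lim_{\xi\to+\infty}(\mathcal U,\mathcal V)=(0,0).
\end{equation}
Here $(u_\tw,v_\tw)$ is a periodic traveling wave with phase velocity $c_p$. The front is \emph{reversed} if the two limits are interchanged.

Collet and Eckmann \cite{CE86} constructed such solutions for the Swift--Hohenberg equation. The approach by spatial dynamics and center manifolds is due to Eckmann and Wayne \cite{EW91}. It is used in \cite{HS99,FH15,Hil20} and, for planar patterns, in \cite{HJ25,HJ26}. For \eqref{eq:sys}, the strongest results we know are Theorems 1.4 and 1.5 of \cite{Hil22}. They concern $k=1$ and come with three restrictions.
\begin{itemize}
\item The coupling parameters $\gamma_1,\gamma_2$ are small.
\item If $c$ is $\eps$-close to the group velocity $3c_u$, a heteroclinic orbit of the reduced equation is assumed to exist.
\item The speed stays away from the phase velocity $c_u$. The case $c\to c_u$ is left open in \cite[Remark 1.7]{Hil22}.
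\end{itemize}
This paper addresses all three.

\subsection{Parameters and traveling wave solutions}

We fix $\alpha_0,c_u,c_v,\gamma_1$ and let $c$, $k$ and $\gamma_2$ depend on $\eps$. No regularity in $\eps$ is required, and $\eps$ may be restricted to a sequence. We assume that $c\neq-c_v$, that $c$ and $\gamma_2$ converge, and that the limits
\[
q=\lim_{\eps\to0}\frac{k-1}{\eps}\in\R,\qquad \Gamma=\lim_{\eps\to0}\frac{\gamma_2}{c+c_v}\in\R,\qquad c_0=\lim_{\eps\to0}\frac{c-3c_u}{\eps}\in[-\infty,\infty]
\]
exist. The limit of $c$ is written $\climit$. With $\gamma_2$ evaluated at its limit, put
\[
d=4+3ic_u,\qquad b=3+\frac1{9+6ic_u}+\frac{2\gamma_1-i\gamma_2}{2-i(c_u+c_v)},\qquad \beta=b+2\Gamma,\qquad q_e=\frac{\sqrt{\alpha_0}}2 .
\]
The unstable band is $|q|<q_e$. Averaging the second equation of \eqref{eq:sys} over $p$ and integrating across a front gives
\begin{equation}\label{eq:mass}
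(c+c_v)\langle v_\tw\rangle+\gamma_2\langle u_\tw^2\rangle=0,
\end{equation}
where $\langle\cdot\rangle$ is the mean. Our first hypothesis is
\begin{equation}\tag{H1}\label{H1}
|q|<q_e\quad\text{and}\quad\Re\beta>0 .
\end{equation}
Inside the band, it is precisely the condition for a wave of amplitude $\cO(\eps)$ obeying \eqref{eq:mass} to bifurcate, see Section \ref{sec:waves}. The wave has $c_p=c_uk^2+\cO(\eps^2)$. We set
\[
\rho_*=\frac{\alpha_0-4q^2}{\Re\beta},\qquad \mu_*=\beta\rho_*,\qquad \chi=3c_u-4\,\frac{\Im\beta}{\Re\beta}.
\]
Our second hypothesis is
\begin{equation}\tag{H2}\label{H2}
|c_0-q\chi|>q_e|\chi| .
\end{equation}
It implies $c_0\neq0$, and it is automatic unless $c-3c_u=\cO(\eps)$.

One more constant is needed when $\climit=c_u$. For $c_v\notin\{-c_u,-3c_u\}$ let $g=\gamma_2/(c_v+3c_u)$, $e=(b+2g)\rho_*$ and
\begin{equation}\label{eq:B}
B(l)=\begin{pmatrix}d(l^2+2ql)+e&e\\ \bar e&\bar d(l^2-2ql)+\bar e\end{pmatrix}.
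\end{equation}
Let $l_*$ be the supremum of those $l\ge q_e-|q|$ for which $B(l)$ has an eigenvalue with nonpositive real part, and let $l_*=0$ if there are none. By Gershgorin's theorem, $l_*<\infty$. Define
\[
K=\max\{2|c_u|\,l_*,\,K_v\},\qquad
K_v=\begin{cases}2|c_u+c_v|\sqrt{g\rho_*}&\text{if $g>0$ and $c_u(c_u+c_v)<0$,}\\0&\text{otherwise.}\end{cases}
\]
This constant expresses sideband stability of the wave; compare \cite{WZ23} for the stability theory of such systems.

\subsection{Existence of modulating traveling fronts: results and strategy}

\begin{theorem}\label{thm:main}
Assume \eqref{H1}, \eqref{H2} and one of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\climit\notin\{c_u,-c_v\}$.
\item $\climit=c_u\ne-c_v$, and either $c=c_p$, or $c_v\neq-3c_u$ and $\hat\omega:=\lim|c-c_p|/\eps\in(K,\infty]$.
\item $\climit=-c_v\neq c_u$, the limit $\sigma_0:=\lim(c+c_v)(c-3c_u)/\eps^2$ exists in $[-\infty,\infty]$, and
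\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\sigma_0|=\infty$, or
\item $|c_0|=\infty$ and $\sigma_0>0$, or
\item $|c_0|=\infty$, $\sigma_0<0$ and $\Re b+2\gamma_1\geq0$, or
\item $c_0$ is finite and $\Gamma$ is close to $\gamma_1$, locally uniformly in the other parameters.
\end{enumerate}
\end{enumerate}
Then, for all sufficiently small $\eps$, system \eqref{eq:sys} has a modulating traveling front with speed $c$ and wave number $k$. It satisfies \eqref{eq:bc} if $c_0>0$ and is reversed if $c_0<0$. Both limits are attained exponentially, and uniformly on $\R^2$ we have
\[
\mathcal U(\xi,p)=2\eps\Re\Big(A\Big(\frac{\eps^2\xi}{c-3c_u}\Big)e^{ip}\Big)+o(\eps),
\]
where $A$ is a heteroclinic solution of \eqref{eq:limit}.
\end{theorem}

Case (i) contains Scenarios I and II of \cite{Hil22}, and case (iii) contains Scenarios III--V. Case (ii) has no counterpart there. Remark \ref{rem:largeGamma} extends (iii) to $\Gamma=+\infty$. By compactness, the theorem gives a statement that is uniform in the speed and has no gap at $c_u$.

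\begin{corollary}\label{cor:speeds}
Fix $\gamma_1,\gamma_2$ and a compact set $I\subset\R\setminus\{-c_v\}$ on which $\Re b+2\gamma_2/(c+c_v)>0$. If $c_u\in I$, assume that $c_v\ne-3c_u$ and that $K<|c_u|\sqrt{\alpha_0}$ for $q=0$. Let $c_*=q_e|\chi|$, evaluated at $c=3c_u$, if $3c_u\in I$, and $c_*=0$ otherwise. Then for every $\theta>0$ there is $\eps_0>0$ such that, for $\eps<\eps_0$, every $c\in I$ with
\[
|c-3c_u|\ge(c_*+\theta)\eps
\]
is the speed of a (possibly reversed) modulating traveling front. One can take $k=1$ unless $c_u\in I$ and $|c-c_u|\le(K+\theta)\eps$.
\end{corollary}

\begin{remark}\label{rem:small}
For $q=0$ we have $\operatorname{tr}B(l)=8l^2+2\Re e$ and $\det B(l)=l^2\big(|d|^2l^2+2\Re(\bar de)\big)$. At $\gamma_1=\gamma_2=0$,
\[
\Re b>3,\qquad \Re(\bar db)=12+\frac{4-2c_u^2}{9+4c_u^2}>0 .
\]
Hence for small coupling $l_*=0$ and $K=\cO(|\gamma_2|^{1/2})$, so the condition on $K$ in Corollary \ref{cor:speeds} holds. If in addition $c_u(c_u+c_v)>0$ or $g\le0$, then $K=0$. In that case fronts with $k=1$ exist for $c=c_u+\eps c_1$ and every $c_1\neq0$.
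\end{remark}

The proof has two new ingredients. The first is a global result on the complex Ginzburg--Landau equation.

\begin{theorem}\label{thm:cgl}
Let $\kappa,\mu\in\C$ and $m=\Re(\bar\kappa\mu)$. Assume $\Re\kappa>0$, $m>0$ and $m\Re\kappa\ge(\Im\mu)^2$. Then
\begin{equation}\label{eq:cgl}
A''+\kappa A'+\mu(1-|A|^2)A=0
\end{equation}
has a solution with $|A|<1$ such that $(A,A')$ tends exponentially to $(1,0)$ at $-\infty$ and tends to $(0,0)$ at $+\infty$. The assumptions hold whenever the origin is a hyperbolic sink.
\end{theorem}

Fronts of Ginzburg--Landau equations are studied in \cite{vSH92,DH95}. Rigorous constructions have typically perturbed from real coefficients, as in \cite{JKP90,GS14}. We use two Lyapunov functions instead. They also show that the generic pulled front assumed by Goh and Scheel \cite{GS14} exists for all parameter values, see Remark \ref{rem:pulled}.

\begin{remark}
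Assumptions (A1) and (A2) of \cite{Hil22} concern the reduced equation for $q=\gamma_1=\gamma_2=0$. They require, for $c_0>c_0^*$, that the origin is a sink, that the invading state has one unstable direction, and that the two are connected. Section \ref{sec:het} proves them with
\[
c_0^*=\frac{\sqrt{\alpha_0}\,|c_u|}{2}\Big(3+\frac{2}{3(7+3c_u^2)}\Big),
\]
and shows that (A1) fails for every smaller constant. For $\alpha_0=c_u=1$ this is $23/15$; the numerical value reported in \cite{Hil22} is about $1.55$.
\end{remark}

The second ingredient is an exact amplitude equation that remains valid when $c-c_p$ is of order $\eps$ or vanishes. Its unknown depends on both $\xi$ and $p$, so it retains the modes that approach the imaginary axis as $c\to c_u$. Replacing a center manifold by Fourier multipliers is an idea we take from Scheel and Tao \cite{ST17}. The mode filters are analytic versions of those used to justify the Ginzburg--Landau approximation \cite{SU17}. As in \cite{EW91,Hil22}, persistence rests on one end state being a sink or a source.

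\begin{remark}
We do not obtain a complete classification. For prescribed $k$, the range $0<|c-c_p|\le(K+o(1))\eps$ remains open. In particular, we reach the speed $c=c_u$ with $k=1+\cO(\eps^2)$ and not with $k=1$. The case $c+c_v=o(\eps^2)$ also remains open, and the coincidences $c_v\in\{-c_u,-3c_u\}$ are covered only as stated. When \eqref{H2} fails, the origin of the reduced equation is neither a hyperbolic sink nor a hyperbolic source, but we do not claim that fronts cannot exist.
\end{remark}

\subsection{Outline}

Section \ref{sec:waves} constructs the periodic waves. Section \ref{sec:red} introduces the function spaces and derives the amplitude equation. Section \ref{sec:het} establishes the heteroclinic orbits of its limit and proves that they persist.

\section{Spatially periodic traveling wave solutions}\label{sec:waves}

The following is a version of \cite[Lemma 2.1]{Hil22} for general coupling and wave number, with the mean of $v$ fixed by \eqref{eq:mass}.

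\begin{lemma}\label{lem:waves}
Assume \eqref{H1}. For small $\eps$, system \eqref{eq:sys} has a periodic traveling wave satisfying \eqref{eq:mass} with
\[
u_\tw=\eps r(e^{ip}+e^{-ip})+\eps^2Y_\tw,\qquad Y_\tw=\frac{ir^2}{9+6ic_u}e^{2ip}+c.c.+\cO(\eps),\qquad c_p=c_uk^2+\frac{\eps^2\Omega}k .
\]
Here $Y_\tw\in H^4_{\rm per}$ has no Fourier modes $\pm1$, $r\to\sqrt{\rho_*}$ and $\Omega\to\rho_*\Im\beta$. The wave and $\Omega$ depend smoothly on $\eps$, $(k-1)/\eps$, $\gamma_2$ and $\gamma_2/(c+c_v)$.
\end{lemma}

\begin{proof}
The second equation of \eqref{eq:sys} and \eqref{eq:mass} determine the Fourier coefficients of $v$:
\[
v_n=-\frac{i\gamma_1kn+\gamma_2}{ikn+c_v+c_p}(u^2)_n\quad(n\ne0),\qquad v_0=-\frac{\gamma_2}{c+c_v}(u^2)_0 .
\]
The linear part of the first equation has the symbol $\eps^2\alpha_0-(1-k^2n^2)^2+ikn(c_p-c_uk^2n^2)$. On the modes $n\neq\pm1$ it is an isomorphism from $H^4_{\rm per}$ to $L^2_{\rm per}$, and at $n=2$, $\eps=0$ it equals $-9-6ic_u$. After division by $\eps^2$, the implicit function theorem gives $Y_\tw$ as a smooth function of $r$, $\Omega$ and the parameters, with the stated expansion. The equation for $n=1$, divided by $\eps^3r$, is smooth, and in the limit it reads
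\[
\alpha_0-4q^2+i\Omega-\beta r^2=0 .
\]
For $|q|<q_e$ it has a solution with $r>0$ exactly if $\Re\beta>0$. That solution is nondegenerate in $(r,\Omega)$, so it persists.
\end{proof}

\section{Reduction to an amplitude equation}\label{sec:red}

From now on the hypotheses of Theorem \ref{thm:main} are in force. The substitution $(x,u,v)\mapsto(-x,-u,v)$ changes the signs of $c_u,c_v,\gamma_2,c,c_p,c_0,\chi$, conjugates $b,d,\beta$, and preserves $q,\Gamma,\sigma_0,K$. We may therefore assume $c_0>0$. Put
\begin{gather*}
s=c-3c_u,\qquad \sigma=c+c_v,\qquad \omega=k(c-c_p),\qquad h=\eps^2/s,\qquad X=h\xi,\\
D=h\partial_X+k\partial_p,\qquad T=sD-\omega\partial_p .
\end{gather*}
Then $0<h\le C\eps$, $h/\eps\to\delta:=1/c_0$ and $\sigma/h\to\sigma_0\neq0$. In cases (i) and (ii), $\sigma_0=\pm\infty$.

Since $\partial_x=D$ and $\partial_t=-cD+\omega\partial_p$, the rescaled profile $(U,V)=(\mathcal U/\eps,\mathcal V/\eps^2)$ has to solve
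\begin{equation}\label{eq:profile}
\ell_uU+\eps^2(UV-U^3)+\tfrac\eps2D(U^2)=0,\qquad \ell_vV+(\gamma_1D^2+\gamma_2D)(U^2)=0 .
\end{equation}
Here $L(\zeta)=-(1+\zeta^2)^2+c_u\zeta^3$ and
\[
\ell_u=L(D)+cD-\omega\partial_p+\eps^2\alpha_0,\qquad \ell_v=D^2+\sigma D-\omega\partial_p .
\]

\subsection{Function spaces and symbols}

Let $\cW$ be the Wiener algebra of functions $\sum_ne^{inp}\int e^{i\tau X}\hat f(\tau,n)\,d\tau$, with norm $\sum_n\int|\hat f|\,d\tau$. It contains $H^1(\R)$. Fix $\eta\in(0,1]$; it will be chosen small, independently of $\eps$. Let $\cB$ be the space of functions $f(X,p)$ for which there is an absolutely convergent Fourier series $f_-(p)$ with
\[
\|f\|:=\|e^{\eta X}f\|_\cW+\|e^{-\eta X}(f-f_-)\|_\cW<\infty .
\]
Such functions converge exponentially to $f_-$ at $-\infty$ and to $0$ at $+\infty$. Setting $X=0$ shows that $\|f\|$ controls the Wiener norm of $f_-$. Let $\cY=\{f\in\cB:f_-=0\}\subset\cW$, and let $\cY_0$ consist of its $p$-independent elements.

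Fix a smooth function $\vartheta(X)$ equal to $1$ for $X\le-1$ and to $0$ for $X\geq1$. Multiplication by $\vartheta$ is bounded on $\cY$, because
\begin{equation}\label{eq:step}
e^{\eta X}\vartheta f=(e^{2\eta X}\vartheta)\,e^{-\eta X}f,\qquad e^{-\eta X}\vartheta f=e^{-\eta X}f-\big(e^{-2\eta X}(1-\vartheta)\big)\,e^{\eta X}f .
\end{equation}
Every $f\in\cB$ lies in $\vartheta f_-+\cY$. Hence $\cB$ is an algebra with bounded product, and $\cY$ is an ideal.

Let $m(\nu,n)$, $n\in\Z$, be a bounded symbol that is holomorphic on the strip $|\Re\nu|\le\eta$. It acts on $e^{\eta X}f$ through $m(-\eta+i\tau,n)$, on $e^{-\eta X}(f-f_-)$ through $m(\eta+i\tau,n)$, and on $f_-$ through $m(0,n)$. These actions are consistent: this follows from the residue theorem when $f-\vartheta f_-\in C_c^\infty$, and in general by density. By the definition of the norm,
\begin{equation}\label{eq:dom}
|m|\le\textstyle\sum_j|m_j|\ \text{ on the strip}\quad\Longrightarrow\quad\|mf\|\le\sum_j\|m_jf\| ,
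\end{equation}
also for symbols of polynomial growth. We identify operators with their symbols. The symbol of $D$ is $\zeta=h\nu+ikn$, and that of $T$ is $s\zeta-i\omega n$. Thus $|\Re\zeta|\le\eta h$ and $|\Re T|\le\eps^2$ on the strip.

The amplitude will lie in the space $\cA\subset\cB$ with norm
\[
\|a\|_\cA=\|a\|+\eps^{-2}\|D^2a\|+\eps^{-2}\|Ta\| .
\]
By \eqref{eq:dom}, $\|Da\|+\|\omega\partial_pa\|\le C\eps\|a\|_\cA$. Since $D$ and $T$ are real vector fields, $\cA$ is an algebra closed under conjugation, with constants independent of $\eps$. For a large constant $M$ define
\[
\Lambda=\eps^{-2}(dD^2+2i\eps qdD+T),\qquad \Lambda^0=\Lambda+\mu_*-M,\qquad \ell^0=\ell_u-M\eps^2,\qquad Q=\frac{\gamma_1D^2+\gamma_2D}{\ell_v}.
\]
We also write $\omega_n=\min\{|\omega n|,1\}$.

\begin{lemma}\label{lem:symbols}
For $M$ large and $\eta,\eps$ small, the following holds on the strip.
\begin{enumerate}[label=\textup{(\alph*)}]
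\item $|\ell^0|\ge C^{-1}(\eps^2+|\zeta^2+k^2|^2)$, and $|\Lambda^0|$ is comparable to $1+\eps^{-2}(|\zeta|^2+|T|)$. In particular, $\Lambda^0:\cA\to\cB$ and its inverse are bounded uniformly in $\eps$.
\item If $\omega n=0$, then $|Q|\le C$. If $\omega n\ne0$, then $|\ell_v|\ge C^{-1}(|\zeta|^2+\omega_n^2)$ and $|Q|\le C(1+|T|/\omega_n^2)$.
\item $|Q|\le C/\eps$, and $\|Qf\|+\eps^{-1}\|DQf\|\le C\|f\|_\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\zeta=x+iy$. Since $\Re L'(iy)=-3c_uy^2$, Taylor expansion in $x$ gives
\[
\Re\ell_u=-(1-y^2)^2+xs+3c_ux(1-y^2)+\cO\big(\eps^2(1+y^2)\big)\le-\tfrac12(1-y^2)^2+C\eps^2 .
\]
Here we used $|xs|\le\eps^2$ and $|x|\le C\eps$. Likewise $\Re\Lambda\le-2y^2/\eps^2+C$. For large $M$ these bounds give the estimate for $\ell^0$ and $|\Lambda^0|\geq C^{-1}(1+|\zeta|^2/\eps^2)$. The definition of $\Lambda^0$ then bounds $|T|/\eps^2$ by $C|\Lambda^0|$. This proves (a).

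If $\omega n=0$, we cancel a factor $\zeta$ and obtain
\begin{equation}\label{eq:Q0}
Q=\gamma_1+\Big(\frac{\gamma_2}\sigma-\gamma_1\Big)\frac{\sigma}{\zeta+\sigma},
\end{equation}
which is bounded if $\eta<|\sigma_0|/2$.

Let $\omega n\neq0$. If $\climit\neq c_u$, then $\omega_n\ge C^{-1}$. Otherwise $\omega_n\ge C^{-1}\eps$ and $h\le C\eps^2$. In both cases $h\le C\omega_n^2$, so
\[
|\Re\ell_v+y^2|\le C\eta\,\omega_n^2,\qquad \Im\ell_v=(\sigma+2x)y-\omega n .
\]
Fix $\theta>0$ so small that $|y|\le\theta\omega_n$ implies $|\Im\ell_v|\ge\omega_n/2$. For $|y|\geq\theta\omega_n$ and $\eta$ small, $|\Re\ell_v|\ge y^2/2$. This proves the bound for $\ell_v$, and it yields $|Q|\le C/\omega_n\le C/\eps$.

In particular $Q$ is bounded if $\climit\neq c_u$, and then (b) and (c) follow. In the remaining case $\sigma-s=c_v+3c_u\ne0$. From $\ell_v=\zeta^2+T+(\sigma-s)\zeta$ we obtain
\begin{equation}\label{eq:Qid}
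Q=g+\frac{(\gamma_1-g)\zeta^2-gT}{\ell_v}.
\end{equation}
Hence $|Q|\le C(1+|T|/\omega_n^2)$ and $|\zeta Q|\le C(|\zeta|+|T|/\eps)$. Now (c) follows from \eqref{eq:dom}.
\end{proof}

Part (c) is what makes case (ii) accessible. The operator $Q$ may be of size $1/\eps$ on $\cB$, but it is bounded from $\cA$ to $\cB$, because the two group velocities differ.

\subsection{Reduction result}

\begin{lemma}\label{lem:red}
Fix a ball in $\cA$. For small $\eps$ there is a smooth map $\mathcal R$ from this ball to $\cB$, tending to zero together with its first two derivatives as $\eps\to0$, such that
\begin{equation}\label{eq:amp}
\cF(a):=\Lambda a+\mu_*a-2aQ(|a|^2)-b|a|^2a+\mathcal R(a)
\end{equation}
has the following properties. If $a_-=r$, then $\cF(a)\in\cY$. If moreover $\cF(a)=0$, then \eqref{eq:sys} has a modulating traveling front satisfying \eqref{eq:bc}, with $\mathcal U=\eps ae^{ip}+c.c.+\cO(\eps^2)$.
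\end{lemma}

\begin{proof}
\emph{Step 1: splitting the equation.} With $V=-Q(U^2)$, system \eqref{eq:profile} becomes
\[
\ell^0U+\eps^2F=0,\qquad F=MU+UV-U^3+\tfrac1{2\eps}D(U^2).
\]
We use the filter
\[
\phi(\zeta)=\Big(\frac{\sinh(\pi\zeta/k)}{\pi\zeta/k}\Big)^4 .
\]
It equals $1+\cO(\zeta^2)$ at $0$, has zeros of order four at $ijk$ for $j\in\Z\setminus\{0\}$, and is $\cO(|\zeta|^{-4})$ on the strip. Let $\ell^1(\nu,n)=\ell^0(\nu,n+1)$ and
\[
S=-\frac{1-\phi(\zeta-ik)-\phi(\zeta+ik)}{\ell^0},\qquad \Phi=\phi(\zeta)\,\frac{\eps^2\Lambda^0}{\ell^1}.
\]
By Lemma \ref{lem:symbols}(a), $S$ and $DS$ are uniformly bounded. We seek $U=U_c+\eps Y$, with $U_c=ae^{ip}+c.c.$ and $Y$ real, such that
\begin{equation}\label{eq:split}
\Lambda^0a+\Phi(e^{-ip}F)=0,\qquad Y=\eps SF .
\end{equation}
The first equation says $\ell^0(ae^{ip})+\eps^2\phi(D-ik)F=0$. Adding it, its conjugate, and $\eps\ell^0$ applied to the second equation, we recover $\ell^0U+\eps^2F=0$.

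\emph{Step 2: estimates for the symbols.} We have $L'(i)=-3c_u$ and $L''(i)=2d$. By Lemma \ref{lem:waves}, $\ell^1(0,0)=\eps^2(\mu_*-M+o(1))$. Taylor expansion of $L(\zeta+ik)$ therefore gives
\[
|\ell^1-\eps^2\Lambda^0|\le C(|\zeta|^3+|\zeta|^4)+o(\eps^2+|\zeta|^2),\qquad\text{while}\quad|\ell^1|\ge C^{-1}(\eps^2+|\zeta|^2|\zeta+2ik|^2).
\]
Together with the zeros and the decay of $\phi$, this shows
\begin{equation}\label{eq:Phi}
\begin{gathered}
|\Phi-1|+|(\zeta+ik)\Phi-i|\le C|\zeta|+o(1),\\
(1+|\zeta|)|\Phi|\le C\min\{1,|\zeta-ijk|^2\}\qquad(0<|j|\le4).
\end{gathered}
\end{equation}

Next, let $m=Q$ and $0<|j|\le3$, or let $m=DS$ and $|j|=2$. We claim that
\begin{equation}\label{eq:freeze}
\|m(fe^{ijp})-m(0,j)fe^{ijp}\|\le C\eps\|f\|_\cA .
\end{equation}
Indeed, for $|\zeta|\le1/4$ the real part of the denominator of $m(\nu,n+j)$ is bounded away from zero. So $m(\nu,n+j)$ is a Lipschitz function of $(\zeta,\omega n)$ there. For $|\zeta|\geq1/4$ we use $|m|\le C/\eps$. Altogether
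\[
|m(\nu,n+j)-m(0,j)|\le C(|\zeta|+|\omega n|+|\zeta|^2/\eps),
\]
and \eqref{eq:freeze} follows from \eqref{eq:dom}. The values we need are
\[
y_2:=\tfrac12(DS)(0,2)=\frac i{9+6ic_u}+\cO(\eps),\qquad Q_2:=Q(0,2)\to\frac{2\gamma_1-i\gamma_2}{2-i(c_u+c_v)} .
\]

\emph{Step 3: elimination of $Y$.} Write $Y=Y_c+\eps Z$ with $Y_c=y_2a^2e^{2ip}+c.c.$, and let $(a,Z)$ range over a bounded subset of $\cA\times\cB$. The remainders below are measured in $\cB$. They are polynomials in $(a,\bar a,Z)$ and are estimated as multilinear forms, so the bounds also hold for their derivatives.

We have $U^2=U_c^2+2\eps U_cY_c+\cO(\eps^2)$, where only the last term depends on $Z$. The product $U_cY_c$ is a sum of terms $fe^{ijp}$ with $f\in\cA$ and $j\in\{\pm1,\pm3\}$. Thus \eqref{eq:freeze} and $|Q|\le C/\eps$ give
\[
V=-2Q(|a|^2)-(Q_2a^2e^{2ip}+c.c.)+\cO(\eps).
\]
The second equation in \eqref{eq:split} reads
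\[
Z=\tfrac1\eps\big(\tfrac12DS(U_c^2)-Y_c\big)+\tfrac1{2\eps}DS(U^2-U_c^2)+S(MU+UV-U^3).
\]
The first term is $\cO(1)$ by \eqref{eq:freeze} and $\|D(|a|^2)\|=\cO(\eps)$. The other two terms are $\cO(1)$ at $Z=0$, and their derivative in $Z$ is $\cO(\eps)$. On a large ball, the contraction principle therefore gives a smooth solution $Z(a)$ with bounded derivatives.

\emph{Step 4: the equation for $a$.} Inserting these expansions yields
\[
F=\sum_{j=\pm1,\pm3}\big(f_je^{ijp}+D(g_je^{ijp})\big)+\tfrac1{2\eps}D(U_c^2)+\cO(\eps)+D\,\cO(\eps),
\]
with
\[
f_1=Ma-2aQ(|a|^2)-(3+Q_2)|a|^2a,\qquad g_1=y_2|a|^2a .
\]
By Lemma \ref{lem:symbols}(c), all $f_j,g_j$ are $\cO(1)$ and all $Df_j,Dg_j$ are $\cO(\eps)$. We multiply by $e^{-ip}$, apply $\Phi$ and use \eqref{eq:Phi}. The terms with $j\ne1$ contribute $\cO(\eps)$. So does $\frac1{2\eps}D(U_c^2)$, because $D^2(a^2)$ and $D^2(|a|^2)$ are $\cO(\eps^2)$. Hence
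\[
\Phi(e^{-ip}F)=f_1+ig_1+o(1)=Ma-2aQ(|a|^2)-b|a|^2a+o(1).
\]
The left-hand side of the first equation in \eqref{eq:split} thus has the form \eqref{eq:amp}.

\emph{Step 5: limits and regularity.} The map $f\mapsto f_-$ respects products and replaces each symbol by its value at $\nu=0$. Since $\phi(ikn)$ is $1$ for $n=0$ and $0$ otherwise, the limit of \eqref{eq:split} is solved by $a_-=r$, $Y_-=Y_\tw$. The corresponding $Z_\tw$ is $\cO(1)$ by Lemma \ref{lem:waves}. If $a_-=r$, the contraction of Step 3 preserves the closed set $\{Z_-=Z_\tw\}$. Hence $Z(a)_-=Z_\tw$, $\cF(a)_-=0$, and $(\eps U,\eps^2V)_-=(u_\tw,v_\tw)$.

Finally, let $\cF(a)=0$. From $F\in\cB+D\cB$ we get $D^3U\in\cB$. Then $F\in\cB$, and so $D^4U,D^2V\in\cB$. By \eqref{eq:profile}, also $\omega\partial_pU,\omega\partial_pV\in\cB$. The solution is therefore classical.
\end{proof}

\section{Reduced equations and heteroclinic connections}\label{sec:het}

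On functions of $X$ alone, the symbol \eqref{eq:Q0} converges to
\[
Q_0=\gamma_1+(\Gamma-\gamma_1)\frac{\sigma_0}{\nu+\sigma_0},
\]
where $Q_0=\Gamma$ if $\sigma_0=\pm\infty$. More precisely, $|Q-Q_0|\le o(1)(1+|\nu|)$ for $n=0$. Writing $-2Q_0(|A|^2)=W-2\gamma_1|A|^2$, the limit of $\cF(A)=0$ is
\begin{equation}\label{eq:limit}
\begin{aligned}
d\delta^2A''+(1+2iqd\delta)A'+\big(\mu_*+W-(b+2\gamma_1)|A|^2\big)A&=0,\\
\sigma_0^{-1}W'+W+2(\Gamma-\gamma_1)|A|^2&=0 .
\end{aligned}
\end{equation}
If $\sigma_0=\pm\infty$, we use the second equation to eliminate $W$.

\subsection{Fronts of the complex Ginzburg--Landau equation}

\begin{proof}[Proof of Theorem \ref{thm:cgl}]
Subscripts $r$ and $i$ denote real and imaginary parts. If $-\lambda_1,-\lambda_2$ are the roots of $\lambda^2+\kappa\lambda+\mu$, then
\begin{equation}\label{eq:hurwitz}
m\kappa_r-\mu_i^2=\Re\lambda_1\,\Re\lambda_2\,|\lambda_1+\bar\lambda_2|^2 .
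\end{equation}
So the origin is a hyperbolic sink if and only if $\kappa_r>0$ and $m\kappa_r>\mu_i^2$. This proves the last assertion.

The linearization at $A=1$ is $a''+\kappa a'=2\mu\Re a$. Its characteristic polynomial is
\[
\lambda\big(\lambda^3+2\kappa_r\lambda^2+(|\kappa|^2-2\mu_r)\lambda-2m\big).
\]
The cubic factor has a positive root. Its other two roots have negative sum and positive product, hence negative real parts. The unstable eigenvector has $\Re a\ne0$, since otherwise $\lambda(\lambda+\kappa)a=0$. So one branch of the unstable manifold of $(1,0)$ satisfies $0<|A|<1$ near $-\infty$. We follow this branch.

Put $\rho=|A|^2$ and $P+iJ=\bar AA'$. Then $\rho'=2P$ and
\begin{align*}
P'&=|A'|^2-\kappa_rP+\kappa_iJ-\mu_r\rho(1-\rho),\\
J'&=-\kappa_rJ-\kappa_iP-\mu_i\rho(1-\rho),\\
(|A'|^2)'&=-2\kappa_r|A'|^2-2(1-\rho)(\mu_rP+\mu_iJ).
\end{align*}
The first Lyapunov function is
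\[
H=|A'|^2+\kappa_rP+\kappa_iJ+\tfrac12|\kappa|^2\rho+\mu_r\big(\rho-\tfrac12\rho^2\big).
\]
The three identities give
\begin{align*}
H'&=-\kappa_r|A'|^2-2\mu_i(1-\rho)J-m\rho(1-\rho)\\
&=-\kappa_r\Big|A'+i\frac{\mu_i}{\kappa_r}(1-\rho)A\Big|^2-\rho(1-\rho)\Big(m-\frac{\mu_i^2}{\kappa_r}(1-\rho)\Big).
\end{align*}
Since $\mu_i^2/\kappa_r\le m$, we conclude that
\begin{equation}\label{eq:H}
H'\le-m\rho^2(1-\rho)\qquad\text{as long as }\rho\le1 .
\end{equation}

It remains to keep the orbit in $\{\rho<1\}$. In terms of $H$, the equation for $P$ reads
\[
\tfrac12\rho''+\kappa_r\rho'+f(\rho)=H,\qquad f(\rho)=\tfrac12|\kappa|^2\rho+\mu_r\big(2\rho-\tfrac32\rho^2\big).
\]
This suggests the second Lyapunov function
\[
\mathcal E=\tfrac14(\rho')^2+(1-\rho)H-\int_\rho^1f(t)\,dt,\qquad \mathcal E'=-\kappa_r(\rho')^2+(1-\rho)H' .
\]
We have $\mathcal E(-\infty)=0$. By \eqref{eq:H}, $\mathcal E$ decreases strictly near $-\infty$ and does not increase while $\rho\le1$. At a first point with $\rho=1$ we would have both $\mathcal E<0$ and $\mathcal E=(\rho')^2/4\ge0$. Thus $\rho<1$ along the whole orbit.

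Now $H\le H(-\infty)$ bounds $A'$, so the solution is global and bounded. In particular $\mathcal E\ge-C(1-\rho)$, and therefore $1-\rho\geq-\mathcal E(0)/C>0$ on $[0,\infty)$. By \eqref{eq:H}, $\rho^2$ is integrable there. Since $\rho'$ is bounded, $\rho\to0$. Since $A''$ is bounded, also $A'\to0$.
\end{proof}

\begin{remark}\label{rem:pulled}
The main theorem of \cite{GS14} assumes that
\[
\partial_tA=(1+i\alpha)\partial_x^2A+A-(1+i\gamma)|A|^2A
\]
has a \emph{generic free front}. This is a front with speed $c=2\sqrt{1+\alpha^2}$ and frequency $\alpha$ whose leading edge is an exponential times a nonconstant linear factor. It is constructed there for small $|\alpha-\gamma|$. We show that it exists for all $\alpha,\gamma\in\R$.

As $c>2|\alpha|$, there is $l\in(-1,1)$ with $cl-\alpha l^2-\gamma(1-l^2)=\alpha$. Factoring out $\sqrt{1-l^2}\,e^{i(l\xi+\alpha t)}$ gives \eqref{eq:cgl} with $\kappa_r>0$ and $\mu=\kappa^2/4$. The origin is a sink, so Theorem \ref{thm:cgl} provides a front $A$. The function $w=e^{\kappa\xi/2}A$ solves $w''=\mu|A|^2w$. It decays at $-\infty$ and is asymptotically affine at $+\infty$, with exponentially small error. If its asymptotic slope vanished, integration by parts would give $\int|w'|^2=-\mu\int|A|^2|w|^2$. This is impossible, since $\kappa^2$ is not a negative real number.
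\end{remark}

\subsection{Existence of heteroclinic orbits}

For a linear system $w'+N(X)w=0$, let $E_\pm$ be the space of initial values of solutions that decay exponentially as $X\to\pm\infty$. We call the system \emph{transverse} if $E_-+E_+$ is the whole phase space. This holds in particular if the limiting system at $+\infty$ is a sink, or if the one at $-\infty$ is a source.

\begin{lemma}\label{lem:het}
System \eqref{eq:limit} has a solution that converges exponentially to the equilibrium with $A=\sqrt{\rho_*}$ at $-\infty$ and to the origin at $+\infty$, and whose linearization is transverse.
\end{lemma}

\begin{proof}
\emph{The case $|\sigma_0|=\infty$, $\delta=0$.} The equation is $A'=-\beta(\rho_*-|A|^2)A$. The modulus $|A|^2$ solves a logistic equation, the phase follows by integration, and the origin is a sink.

\emph{The case $|\sigma_0|=\infty$, $\delta>0$.} The function $A(\delta\,\cdot)/\sqrt{\rho_*}$ has to solve \eqref{eq:cgl} with $\kappa=c_0/d+2iq$ and $\mu=\mu_*/d$. Writing $\alpha=\alpha_0-4q^2=4(q_e^2-q^2)$, we compute
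\[
\kappa_r=\frac{4c_0}{|d|^2},\qquad \mu_i=-\frac{\alpha\chi}{|d|^2},\qquad m=\frac{\alpha(c_0-2q\chi)}{|d|^2},
\]
and hence
\[
m\kappa_r-\mu_i^2=\frac{4\alpha}{|d|^4}\big((c_0-q\chi)^2-q_e^2\chi^2\big).
\]
By \eqref{eq:hurwitz}, the origin is a hyperbolic sink if and only if \eqref{H2} holds. Theorem \ref{thm:cgl} gives the orbit.

\emph{The case $\sigma_0$ finite, $\delta=0$.} Let $\rho=|A|^2=e^y$ and $b_1=\Re b+2\gamma_1$. The pair $(\rho,W)$ solves a planar system with $y'=-2(\alpha+W-b_1e^y)$. Eliminating $W$ gives
\begin{equation}\label{eq:planar}
y''+(\sigma_0-2b_1e^y)y'+2\sigma_0\Re\beta\,(\rho_*-e^y)=0 .
\end{equation}
The phase is recovered from $(\arg A)'=-\Im\beta\,(\rho_*-\rho)$.

If $\sigma_0>0$, then $y_*=\log\rho_*$ is a saddle. Follow the unstable branch with $y'<0$. At a first zero of $y'$, equation \eqref{eq:planar} would give $y''<0$, which is impossible. So $\rho$ decreases to a limit below $\rho_*$, and $W$ converges by its linear equation. The limit is an equilibrium, hence the origin, which is a sink.

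If $\sigma_0<0$, the origin is a saddle of the planar system, and its stable manifold enters $\{\rho>0\}$. The proper function $\frac12(y')^2+2|\sigma_0|\Re\beta\,(e^y-\rho_*y)$ has derivative $(|\sigma_0|+2b_1e^y)(y')^2$, and $b_1\geq0$. By LaSalle's principle, the backward orbit converges to $y_*$, which is a hyperbolic source. Thus every solution of the planar linearization decays exponentially at $-\infty$. Integrating the phase from $-\infty$, we see that $E_-$ projects onto the whole plane. The kernel of this projection is spanned by $(iA,0)\in E_+$, which proves transversality.

\emph{The case $\sigma_0$ finite, $\delta>0$.} This is case (iii)(d), where $c_v=-3c_u$ and $\sigma_0=c_0^2>0$. For $\Gamma=\gamma_1$, the orbit from the second case is a solution with $W=0$. The variable $W$ adds the eigenvalue $-\sigma_0$ at both ends. So the origin remains a sink, and the invading state keeps a one-dimensional unstable manifold. This manifold depends continuously on the parameters, and lying in the basin of a hyperbolic sink is an open condition.
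\end{proof}

\subsection{The linearization about the heteroclinic orbit}

We first turn transversality into solvability in $\cY_0$.

\begin{lemma}\label{lem:ode}
Let $N$ be a smooth matrix function such that $N-N_\pm$ and $N'$ are $\cO(e^{-3\eta|X|})$ as $X\to\pm\infty$. Suppose that $N_\pm$ have no eigenvalue $\lambda$ with $0<|\Re\lambda|\le3\eta$, and that $w'+Nw=0$ is transverse. Then for $f\in\cY_0$ the equation $w'+Nw=f$ has a solution with $w,w'\in\cY_0$ that depends linearly and boundedly on $f$.
\end{lemma}

\begin{proof}
The symbols $(\nu+N_\pm)^{-1}$ are bounded for $\eta/2\le|\Re\nu|\le\eta$. They give solutions of $w_\pm'+N_\pm w_\pm=f$ with $w_\pm\in e^{\mp\eta X}\cW\cap e^{\mp\eta X/2}\cW$. As in \eqref{eq:step}, it follows that $w_1=\vartheta w_-+(1-\vartheta)w_+\in\cY_0$. The residual
\[
f-w_1'-Nw_1=-\vartheta'(w_--w_+)-\vartheta(N-N_-)w_--(1-\vartheta)(N-N_+)w_+
\]
is continuous and bounded by $C\|f\|e^{-2\eta|X|}$.

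A linear system whose coefficients converge to a hyperbolic matrix has an exponential dichotomy on the corresponding half-line \cite{Cop78}. We apply this to $e^{2\eta|X|}w$. On each half-line we obtain a solution for the residual that is $\cO(e^{-2\eta|X|})$, together with its derivative. By the condition on the eigenvalues, the homogeneous solutions with this decay are those starting in $E_\pm$. Transversality allows us to match the two pieces at $X=0$. The resulting correction $w_2$ satisfies $e^{\pm\eta X}w_2\in H^1\subset\cW$. Finally, $w=w_1+w_2$ has $w'=f-Nw\in\cY_0$.
\end{proof}

Let $A$ be the orbit of Lemma \ref{lem:het}, and let $\bA=(A,\bar A)^T$ and $\bA^*=(\bar A,A)$. We complexify, treating a perturbation and its conjugate as the two components of a vector. Let $G$ be the inverse of the diagonal operator whose entries are $\Lambda^0$ and the operator with conjugated coefficients. Up to $o(1)$, the derivative of $\cF$ at $A$ is
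\[
\cL=G^{-1}+\mathcal M-2\bA Q\bA^*,\qquad
\mathcal M=M-2Q_0(|A|^2)-\begin{pmatrix}2b|A|^2&bA^2\\ \bar b\bar A^2&2\bar b|A|^2\end{pmatrix}.
\]

\begin{lemma}\label{lem:inverse}
For $\eta$ and $\eps$ small, $\cL:\cA\cap\cY\to\cY$ has a right inverse that is bounded uniformly in $\eps$.
\end{lemma}

\begin{proof}
The operator preserves each Fourier mode $e^{inp}$, and the norms are sums over $n$. It therefore suffices to find right inverses of $\cL G$ on each mode, bounded uniformly in $n$ and $\eps$. We use repeatedly that bounded right inverses persist under perturbations of small norm.

We choose $\eta$ so that Lemma \ref{lem:ode} applies to the linearization of \eqref{eq:limit} and to the systems \eqref{eq:sideU} and \eqref{eq:sideV} below. One $\eta$ serves for all $n$. Indeed, the coefficients converge at the rate of $A$, and the real parts of the limiting eigenvalues tend to infinity in modulus with $|n|$.

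\emph{The mode $n=0$.} Here $\Lambda=d(h/\eps)^2\nu^2+(1+2iqdh/\eps)\nu$. The symbol of $G$ is bounded by $C/(1+|\nu|)$ and converges locally uniformly, hence uniformly. So $G$ converges in norm to an operator $G_0$. Moreover $(Q-Q_0)\bA^*G\to0$, because $\partial_XG$ is bounded. Thus $\cL G\to\cL_0G_0$, where $\cL_0$ is the linearization of \eqref{eq:limit} with $W$ eliminated. By Lemmas \ref{lem:het} and \ref{lem:ode}, $\cL_0G_0$ has a bounded right inverse.

\emph{The case $\omega=0$.} All symbols depend only on $\zeta$. Multiplication by $e^{iknX/h}$ is an isometry of $\cY_0$, and it conjugates the mode $n$ to the mode $0$. This completes the proof for $c=c_p$.

\emph{Modes with $\omega_n/\eps$ large.} We have $|\zeta|^2+|T|\ge C^{-1}\omega_n^2$. By Lemma \ref{lem:symbols}(a) and (b),
\[
\|G\|+\|Q\bA^*G\|\le C\eps^2/\omega_n^2 ,\qquad\text{and so}\qquad\|\cL G-I\|\le C\eps^2/\omega_n^2 .
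\]
This settles all $n\neq0$, except in case (ii) with $\hat\omega<\infty$. In that case finitely many modes remain.

\emph{The remaining modes.} Fix one such $n$. We may assume that $\omega$ has a fixed sign. Then $\omega n/\eps\to\lambda$ with $|\lambda|=|n|\hat\omega>K$. Also $s\to\bar s=2|c_u|$ and $\sigma\to\bar\sigma=c_u+c_v$, with $\bar\sigma\ne0,\bar s$. Put $G_v=\eps^2/\ell_v$ and
\[
T_u=\frac{sD-i\omega n}{sh}=\partial_X+i\Theta_u,\qquad T_v=\frac{\sigma D-i\omega n}{\sigma h}=\partial_X+i\Theta_v .
\]
By Lemma \ref{lem:symbols}, the operators $G,\,T_uG,\,G_v,\,T_vG_v$ are bounded. The real number $\Theta_u-\Theta_v=\omega n(\sigma^{-1}-s^{-1})/h$ is of exact order $1/\eps$.

Let $\psi(X)$ be any of the coefficient functions. The identity $i(\Theta_u-\Theta_v)\psi=\psi T_u-T_v\psi+\psi'$ gives $G_v\psi G=\cO(\eps)$. In the same way, $G\psi G_v=\cO(\eps)$. Furthermore,
\[
\eps^{-1}D=\frac{i\omega n}{s\eps}+\frac h\eps T_u=\frac{i\omega n}{\sigma\eps}+\frac h\eps T_v,\qquad [\eps^{-1}D,\psi]=\frac h\eps\psi',\qquad \frac h\eps=\cO(\eps).
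\]
Moving derivatives so that at most one stands on each side of $\psi$, we obtain
\begin{equation}\label{eq:cross}
\eps^{-j_1-j_2}G_vD^{j_1}\psi D^{j_2}G=\cO(\eps)\qquad(j_1+j_2\le2).
\end{equation}
By the definition of $\Lambda^0$, the operator $T_uG-I$ is a constant linear combination of $G$, $\eps^{-1}DG$ and $\eps^{-2}D^2G$. So \eqref{eq:Qid} and \eqref{eq:cross} give $Q\bA^*G=g\bA^*G-gG_v\bA^*+\cO(\eps)$. Since $G\bA G_v=\cO(\eps)$, we arrive at the factorization
\begin{equation}\label{eq:factor}
\cL G=\big(I+(\mathcal M-2g\bA\bA^*)G\big)\big(I+2g\bA G_v\bA^*\big)+\cO(\eps).
\end{equation}
It remains to find bounded right inverses of the two factors.

Conjugate the first factor by $e^{i\Theta_uX}$, so that $T_u$ becomes $\partial_X$, and let $l=\lambda/\bar s$. As for $n=0$, the factor converges in norm. Its limit is the limit of $G$ followed by the operator
\begin{equation}\label{eq:sideU}
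\partial_X+N,\qquad N=\begin{pmatrix}\mu_*-d(l^2+2ql)&0\\0&\bar\mu_*-\bar d(l^2-2ql)\end{pmatrix}-M+\mathcal M-2g\bA\bA^* .
\end{equation}
The matrix $N_+$ is diagonal, with real parts $\alpha_0-4(q\pm l)^2$. If $|l|<q_e-|q|$, the system at $+\infty$ is therefore a sink. At $-\infty$ we have $N_-=-B(l)$, and $B(-l)$ is similar to $\overline{B(l)}$. If $|l|\ge q_e-|q|$, then $|l|>l_*$ shows that the system at $-\infty$ is a source. In both cases Lemma \ref{lem:ode} applies.

For the second factor, note that if $R$ is a right inverse of $I+P_2P_1$, then $I-P_1RP_2$ is a right inverse of $I+P_1P_2$. So it suffices to treat the scalar operator $I+4g|A|^2G_v$. After conjugation by $e^{i\Theta_vX}$, it converges in norm to the limit of $G_v$ followed by
\begin{equation}\label{eq:sideV}
\frac{\bar\sigma}{\bar s}\,\partial_X-\frac{\lambda^2}{\bar\sigma^2}+4g|A|^2 .
\end{equation}
If $\bar\sigma<0$, this equation is a sink at $+\infty$. If $\bar\sigma>0$, then $c_u(c_u+c_v)<0$, because $c_u<0$ in our normalization. Then $|\lambda|>K_v$ gives $\lambda^2/\bar\sigma^2>4g\rho_*$, so the equation is a source at $-\infty$. Again Lemma \ref{lem:ode} applies, and \eqref{eq:factor} completes the proof.
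\end{proof}

\subsection{Persistence of heteroclinic orbits and existence of modulating fronts}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a^0=rA/\sqrt{\rho_*}$. This function is bounded in $\cA$ and has $a^0_-=r$. By Lemma \ref{lem:red} and \eqref{eq:limit}, $\cF(a^0)$ lies in $\cY$ and tends to zero. Let $R$ be the right inverse from Lemma \ref{lem:inverse}. After averaging with its conjugate, it is a right inverse of the real-linear operator.

The derivative of $\cF$ at $a^0$ is $\cL+o(1)$, and the second derivative is bounded. Hence
\[
f\mapsto f-\cF(a^0+Rf)
\]
is a contraction on a ball in $\cY$ of radius $o(1)$. Its fixed point gives a zero $a=A+o(1)$ of $\cF$ with $a_-=r$. Lemma \ref{lem:red} yields the front. For $c_0<0$, the symmetry at the start of Section \ref{sec:red} gives the reversed front.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:speeds}]
If $c_u\in I$, we may decrease $\theta$ so that $K+\theta<|c_u|\sqrt{\alpha_0}=2|c_u|q_e$. Suppose the claim fails along a sequence $\eps\to0$. We pass to a subsequence along which all relevant limits exist.

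If $c_u\notin I$ or $|c-c_u|>(K+\theta)\eps$, take $k=1$. Then $c_p=c_u+\cO(\eps^2)$, and case (i) or (ii) of Theorem \ref{thm:main} applies. Otherwise we use that $c_p=c_u+2c_u(k-1)+\cO(\eps^2)$ is continuous in $k$. By the intermediate value theorem there is a $k$ with $c_p=c$, and it satisfies $|q|<q_e$. Then case (ii) applies. Either way we reach a contradiction.
\end{proof}

\begin{remark}\label{rem:largeGamma}
Suppose that $\gamma_2\neq0$ is fixed and $c\to-c_v\notin\{c_u,3c_u\}$ with $\gamma_2/(c+c_v)\to+\infty$. Substitute $u=\theta\tilde u$ with $\theta^2=(c+c_v)/\gamma_2$. This replaces $u\partial_xu-u^3$ by $\theta\tilde u\partial_x\tilde u-\theta^2\tilde u^3$, and $\gamma_j$ by $\theta^2\gamma_j$. All estimates above are uniform for $\theta\in[0,1]$, and the limiting coefficients are now $b=\gamma_1=0$ and $\Gamma=1$. So (iii)(a)--(c) give fronts of amplitude $\cO(\eps\theta)$ for every $|q|<q_e$ and every $\sigma_0\neq0$. The restrictions $\gamma_2=0$ and $\gamma_2=\cO(\eps)$ in Scenarios III and IV of \cite{Hil22} are thus not needed on this side of $-c_v$.
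\end{remark}

\end{document}
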